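\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ass}{Assumption}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hol}{\mathsf{Hol}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Imb}{Imb}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\sfW}{\mathsf{W}}
\newcommand{\sfX}{\mathsf{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
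\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vt}{\vartheta}

\begin{document}

\title[Wilson loops for arbitrary $B$-interactions]{Generalized Wilson loops for $BF$ theories with arbitrary polynomial $B$-interactions: Existence and obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cattaneo and Rossi constructed generalized Wilson loops for $BF$ theories with higher $B$-interactions when the Lie algebra and the representation are associative and the derivative of the interaction is a square. We remove the last condition and study the theory without associativity. In odd dimensions, Wilson loops exist for every interaction and every representation of a semisimple Lie algebra without factors of type $D_n$ or $E_6$. Those factors are allowed if they carry a cosmological term. The unrestricted statement is false: it fails for the half-spin representations of $\so(2n)$, $n\ge18$. In even dimensions we determine all simple Lie algebras, interactions and irreducible representations for which the Wilson loop with one insertion of $B$ extends.
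\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Three-dimensional $BF$ theory with a cosmological term has the Wilson loops of $A+\kappa B$ as observables \cite{CCFM}. Analogues in every dimension $m$ were announced in \cite{CCR} and constructed in the Batalin--Vilkovisky (BV) formalism by Cattaneo and Rossi \cite{CR}. Their expectation values are related to the cohomology classes of spaces of knots described in \cite{CCL}.

These observables belong to theories whose action contains an extra term $t\int_MP(\sfB)$, with $P$ an invariant polynomial on the Lie algebra $\g$. The main Theorems of \cite[Sections 7 and 8]{CR} cover two situations. In the first, $m$ is odd and $P$ is the cubic cosmological term. In the second, $\g$ is an associative algebra with a trace, $\rho$ is a representation of this associative algebra, and $P=\Tr p(B)$ with $p'=\lambda^2$ for a polynomial $\lambda$. The observables are deformations, in the coupling constant $t$, of two observables of pure $BF$ theory. One is the Wilson loop $\sfW_\rho$, which is deformed only for $m$ odd. The other is the Wilson loop $\sfW_\rho[\lambda]$ with one insertion of $\lambda(\sfB)$.

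Later work related generalized Wilson loops to string topology and to Hochschild homology \cite{CFP,ATZ}. Mnev \cite{Mn} gave a general construction of observables for AKSZ sigma models, whose input is a suitable $Q$-bundle over the target. To our knowledge, these works leave open for which $\g$, $P$ and $\rho$ a deformation of the Wilson loop exists. This is the question studied here. We call such a deformation an \emph{extension}; the definition is in Section~\ref{sec-prel}.

In Section~\ref{sec-matrix} we show that no relation between $p$ and $\lambda$ is needed, in any dimension. Section~\ref{sec-odd} contains the main existence result, Theorem~\ref{thm-odd}. For $m$ odd and $\g$ semisimple, $\sfW_\rho$ has an extension for \emph{every} $P$ and \emph{every} $\rho$, provided that the cubic part of $P$ is nonzero on each factor of type $D_n$ ($n\ge4$) or $E_6$. Thus there is no condition at all for the types $A$, $B$, $C$, $G_2$, $F_4$, $E_7$ and $E_8$. The adjoint Wilson loop extends for every Lie algebra with an invariant scalar product.

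One would like to drop the proviso, but Section~\ref{sec-pf} shows that this is impossible. For $\so(2n)$, $n\ge18$, and $P=\Tr B^7$, the half-spin Wilson loops have no extension. For each single-trace interaction and $n$ large, we find exactly which irreducible representations admit one. In Section~\ref{sec-even} we settle the even-dimensional case for simple $\g$. There $\sfW_\rho$ never extends when $P$ and $\rho$ are nontrivial, which explains why no such deformation was found in \cite{CCR}. The loop with one insertion of $\sfB$ extends in exactly three families of cases.

Several ingredients are borrowed. Iterated integrals are due to Chen \cite{Chen}, and their relation to cyclic complexes, also in the presence of curvature, goes back to \cite{GJ}. The block matrices of subsection~\ref{ssec-double} are an odd variant of Eisenbud's matrix factorizations \cite{E}. The one used for the adjoint representation is essentially the tangent bundle of the target, a source of Wilson loops familiar from \cite{RW}. That the gradient of an invariant form is a coboundary, which is used in subsection~\ref{ssec-cosm}, appears in \cite{DPP}.

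Two limitations should be stated. First, for $E_6$ and $D_4,\dots,D_{17}$ in odd dimensions, we do not decide whether every Wilson loop extends when the cosmological term is absent. Second, our Theorems concern the classical BV equation, as do those of \cite{CR}. The passage to the quantum equation is formal, as it is there (Remark~\ref{rem-quantum}).

\section{Preliminaries}\label{sec-prel}

Let $M$ be an oriented manifold of dimension $m\ge3$, either compact or $\mathbb{R}^m$. Let $\g$ be a Lie algebra with a nondegenerate invariant symmetric form $\langle\ ,\ \rangle$. Lie algebras and representations are finite dimensional and complex; the real case follows by complexifying and taking real parts. Except in Remark~\ref{rem-background}, we make the following assumption, which is also the setting adopted in \cite{CR} for $\mathfrak{gl}(N)$.

\begin{Ass}\label{ass}
The principal bundle and the flat background connection are trivial.
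\end{Ass}

We use the superfields $\sfa$ and $\sfB$ of \cite{CR}. They are $\g$-valued forms of total degree $1$ and $m-2$. All products and brackets are the dot products of \cite{CR}, so signs follow the Koszul rule for the total degree. Only the parity of this degree will matter.

\subsection{The $B$-interactions}
Let $B$ be a generic element of $\g$ whose coordinates have the parity of $m$. A \emph{covariant} is a $\g$-equivariant polynomial in $B$ with values in a $\g$-module. An \emph{interaction} is an invariant polynomial $P(B)$, of the parity of $m$, with no terms of degree less than two. Its gradient $K$ is defined by $P(B+\eta)=P(B)+\langle\eta,K(B)\rangle+O(\eta^2)$. It is an even $\g$-valued covariant, and the invariance of $P$ gives
\begin{equation}\label{KB}
[K,B]=0 .
\end{equation}

Let $\boldsymbol\delta_t$ be the BV differential of the $BF$ action plus $t\int_MP(\sfB)$, and put $\cD=\dd-(-1)^m\boldsymbol\delta_t$. This odd derivation commutes with pullbacks, and by \cite[Section 6]{CR}
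\begin{equation}\label{D}
\cD\sfa=-\tfrac12[\sfa,\sfa]-tK(\sfB),\qquad \cD\sfB=-[\sfa,\sfB].
\end{equation}
Hence $\cD u(\sfB)=-\sfa\cdot u(\sfB)$ for every covariant $u$. If $(\rho,V)$ is a representation and $\Lambda$ is an odd $\End V$-valued covariant, then $\Theta=\rho(\sfa)+\Lambda(\sfB)$ satisfies
\begin{equation}\label{curv}
\cD\Theta+\Theta^2=\Lambda(\sfB)^2-t\rho(K(\sfB)).
\end{equation}
We call an odd superform $\Theta$ \emph{flat} if $\cD\Theta+\Theta^2=0$.

\subsection{Loop functionals}
A \emph{loop functional} is a formal power series in the components of $\sfa$ and $\sfB$, with values in forms on the space $\Imb_f(S^1,M)$ of framed imbeddings, whose value at $\gamma$ depends only on the germs of the fields along $\gamma$. Our nonexistence results hold in this whole class. The functionals we construct are made of iterated integrals and are defined on the entire loop space $\mathrm{L}M$.

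For an odd superform $\Theta$ with values in an associative superalgebra, $\Hol(\Theta)$ denotes its path-ordered exponential. Appendix~\ref{app-hol} gives the definition and the proof of the following standard fact.

\begin{Lem}\label{lem-hol}
If $\Theta$ is flat, then $\cD\Tr\phi(\Hol(\Theta))=0$ for every power series $\phi$ centered at $1$.
\end{Lem}

We put $\sfW_\rho=\Tr\Hol(\rho(\sfa))$. For $k\ge1$, let $\sfW_\rho[B^k]$ be the coefficient of $y$ in $\Tr\Hol(\rho(\sfa)+y\rho(\sfB)^k)$, where $y$ is a parameter of parity $km+1$. By linearity this defines $\sfW_\rho[\lambda]$ for polynomials $\lambda$ without constant term.

\begin{Def}
An \emph{extension} of a loop functional $\sfW$, for the interaction $P$, is a series of loop functionals $\cH=\sfW+t\cH_1+t^2\cH_2+\cdots$ with $\cD\cH=0$.
\end{Def}

This is the equation $(\dd\pm\boldsymbol\delta_t)\cH=0$ of \cite{CR}. If one replaces $\lambda$ by $\sqrt t\,\lambda$ there, the part of their observable which is odd in $\sqrt t$ is $\sqrt t$ times an extension of $\sfW_\rho[\lambda]$. For $m$ odd, the even part is an extension of $\sfW_\rho$. In all our constructions $\cH_j$ has order at least $j$ in $\sfB$, so $t$ may be given any numerical value.

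\begin{Rem}\label{rem-quantum}
In \cite{CR} the BV Laplacian of a functional made of iterated integrals is set to zero by a point-splitting prescription that uses the framing. Under the same prescription, $\exp\bigl(\frac{\mathrm i}{\hslash}t\int_MP(\sfB)\bigr)\cH$ is an $H^*(\Imb_f(S^1,M))$-valued quantum observable for each extension $\cH$ constructed below. We make no use of this.
\end{Rem}

\subsection{A necessary condition}
Let $c,x,B,\psi$ be generic elements of $\g$ of parities $1,0,m,m+1$. Let $\vt$ be the odd derivation with $\vt B=\psi$ that kills all other variables. Define an odd derivation $Q$ by
\begin{equation}\label{Q}
\begin{aligned}
Qc&=-\tfrac12[c,c]-tK, &\qquad Qx&=-[c,x]+t\,\vt K,\\
QB&=-[c,B], & Q\psi&=-[c,\psi]+[x,B].
\end{aligned}
\end{equation}

\begin{Lem}\label{lem-nec}
If $\sfW_\rho$, resp.\ $\sfW_\rho[B]$, has an extension, then there is a formal series $F(t,c,x,B,\psi)$ with $QF=0$ whose value at $t=0$ is $\Tr e^{\rho(x)}$, resp.\ $\Tr(\rho(\psi)e^{\rho(x)})$.
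\end{Lem}

\begin{proof}
Fix a framed imbedding $\gamma$. The zero-form part of the extension at $\gamma$ is $\boldsymbol\delta_t$-closed. Choose a closed $1$-form $\alpha$ near $\gamma$ with $\oint_\gamma\alpha=1$. Let $F$ be the value of this zero-form part on the germs
\[
\sfa=c+\alpha x,\qquad \sfB=B+\alpha\psi .
\]
They are $\dd$-closed, and $K(\sfB)=K(B)+\alpha\,\vt K$. Substituting in \eqref{D}, we see that $-(-1)^m\boldsymbol\delta_t$ is tangent to this family of germs and acts on it by \eqref{Q}. So $QF=0$. The pullback of the fields to $\gamma$ has constant coefficients, which gives the stated value at $t=0$ up to an overall sign.
\end{proof}

\section{Single-trace interactions in any dimension}\label{sec-matrix}

In this Section we suppose that
\begin{equation}\label{poly}
\rho(K(B))=\mu(\rho(B))
\end{equation}
for a polynomial $\mu$ without constant term, which is even if $m$ is odd. This holds with $\mu=p'$ if $\g$ is an associative algebra with its trace form, $\rho$ is an algebra representation and $P=\Tr p(B)$.

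The idea is to adjoin a square root of $\mu$, up to homotopy, with noncommuting coefficients. Let $Y$ be the free associative superalgebra on $y_1,y_2,\dots$, where $y_k$ has parity $km+1$ and weight $k$. Let $b$ generate a free associative algebra and have parity $m$. Put $y(b)=\sum_ky_kb^k$, an odd element of the completed graded tensor product. Define an odd derivation $\partial=\partial_0+t\partial_1$ of $Y[t]$ by
\begin{equation}\label{partialY}
\partial y(b)=t\mu(b)-y(b)^2 .
\end{equation}
Since $\mu(b)$ commutes with $y(b)$, we have $\partial^2=0$. The derivation descends to the space $Y_\natural=Y/[Y,Y]$ of cyclic words. There $\partial_0$ preserves the weight and raises the length by one, while $\partial_1$ lowers the length by one. The next Lemma is the vanishing of the higher reduced cyclic homology of a free algebra \cite{Lo}.

\begin{Lem}\label{lem-cyc}
The complex $(Y_\natural,\partial_0)$ is exact in each length $\ell\ge2$.
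\end{Lem}

\begin{proof}
Explicitly, $\partial_0y_k=-\sum_{i+j=k}(-1)^{im+ijm}y_iy_j$. Let $U$ be the acyclic complex with basis $\beta$ and $\beta'=\partial_0\beta$, where $\beta$ has parity $m$. The substitution $y_k=(-1)^{mk(k-1)/2}\beta'\beta^{k-1}$ is a chain map from $Y$ to the tensor algebra of $U$. It identifies cyclic words of weight $w$ and length $\ell\ge1$ with cyclic words of $w$ letters $\beta,\beta'$, of which $\ell$ are $\beta'$. The cyclic words of $w$ letters form the complex of $\mathbb Z/w$-coinvariants of $U^{\otimes w}$, which is acyclic.
\end{proof}

\begin{Thm}\label{thm-matrix}
If \eqref{poly} holds, then $\sfW_\rho[\lambda]$ has an extension for every polynomial $\lambda$ without constant term.
\end{Thm}

\begin{proof}
Put $\Theta=\rho(\sfa)+y(\rho(\sfB))$. By \eqref{curv}, \eqref{poly} and \eqref{partialY}, $(\cD+\partial)\Theta+\Theta^2=0$. Lemma~\ref{lem-hol}, applied to the differential $\cD+\partial$, shows that the $Y_\natural$-valued series $\mathsf T=\Tr\Hol(\Theta)$ satisfies $\cD\mathsf T=-\partial\mathsf T$.

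We construct linear forms $\tau_i$ on $Y_\natural$, supported in length $2i+1$ and in finitely many weights, such that
\[
\tau_i\partial_0+\tau_{i-1}\partial_1=0\qquad(\tau_{-1}=0).
\]
Let $\tau_0(y_k)$ be the $k$-th coefficient of $\lambda$. Then $\tau_0\partial_0=0$. Suppose that $\tau_0,\dots,\tau_{i-1}$ are given. The form $\tau_{i-1}\partial_1$ is supported in length $2i\ge2$, and
\[
\tau_{i-1}\partial_1\partial_0=-\tau_{i-1}\partial_0\partial_1=\tau_{i-2}\partial_1^2=0 .
\]
So Lemma~\ref{lem-cyc} provides $\tau_i$. Now $\tau=\sum_it^i\tau_i$ satisfies $\tau\partial=0$. Therefore $\tau(\mathsf T)$ is $\cD$-closed, and its value at $t=0$ is $\sfW_\rho[\lambda]$.
\end{proof}

\section{Generalized Wilson loops in odd dimensions}\label{sec-odd}

In this Section $m$ is odd. By the Magnus expansion \cite{Ma}, there is an even $\g$-valued loop functional $\sfX$, without constant term, such that $\Hol(\rho(\sfa))=e^{\rho(\sfX)}$ for all $\rho$. We call an invariant formal series $f$ on $\g$ \emph{extendable} if $f(\sfX)$ has an extension. Thus $\sfW_\rho$ has an extension exactly when the character $\Tr e^{\rho(x)}$ is extendable.

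\begin{Lem}\label{lem-ring}
If $f_1,\dots,f_r$ are extendable and vanish at $0$, then every formal power series in $f_1,\dots,f_r$ is extendable.
\end{Lem}

\begin{proof}
The field-independent term of an extension is $\dd$-closed and can be subtracted. The extensions of the $f_i(\sfX)$ can then be substituted into the power series. The result is closed because $\cD$ is a derivation.
\end{proof}

We now produce extendable polynomials in two ways.

\subsection{Interactions containing the cosmological term}\label{ssec-cosm}

\begin{Prop}\label{prop-cosm}
Let $\g$ be semisimple, and let $\g_i$ be a simple factor on which the cubic part of $P$ is nonzero. Let $K_i$ be the $\g_i$-component of $K$. Then there is an odd $\g_i$-valued covariant $\Lambda$ with $\frac12[\Lambda,\Lambda]=K_i$. Consequently, every invariant polynomial on $\g_i$ is extendable.
\end{Prop}

\begin{proof}
The $\g_i$-valued covariants form a finite-dimensional Lie superalgebra $\mathfrak A$. For $u\in\mathfrak A$, equivariance says that $[\xi,u]$ is the derivative of $u$ in the direction $[\xi,B]$. By \eqref{KB}, $K_i$ is therefore central in $\mathfrak A$.

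The space $\mathfrak A$ is also the space of invariant Chevalley--Eilenberg cochains of $\g$ with values in $\g_i$. The differential is the sum of $\ad_B$ and of the derivation $B\mapsto-\frac12[B,B]$. By equivariance it equals $\frac12\ad_B$ on $\mathfrak A$. The invariant cochains are a direct summand of the full complex, and $H^*(\g,\g_i)=0$ by Whitehead's theorem. So $(\mathfrak A,\ad_B)$ is acyclic.

The quadratic part of $K_i$ is $\frac12\kappa^2[B_i,B_i]$ with $\kappa\ne0$. Suppose that $\Lambda=\kappa B_i+(\text{degree}\ge3)$ is an odd covariant for which $R=K_i-\frac12[\Lambda,\Lambda]$ begins in degree $q\ge4$. This is the case for $\Lambda=\kappa B_i$. Centrality and the Jacobi identity give $[\Lambda,R]=0$, so the part $R_q$ of degree $q$ satisfies $[B,R_q]=0$. Hence $R_q=\kappa[B,u]$ with $u\in\mathfrak A$ of degree $q-1$. For $\Lambda+u$ the error begins in degree greater than $q$. After finitely many steps it vanishes.

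By \eqref{curv}, $\Theta=\pi(\sfa_i+\sqrt t\,\Lambda(\sfB))$ is flat for every representation $\pi$ of $\g_i$. The part of $\Tr(\log\Hol\Theta)^k$ which is even in $\sqrt t$ is then an extension of $\Tr\pi(\sfX)^k$. The polynomials $\Tr\pi(x)^k$ span the invariants of $\g_i$.
\end{proof}

\subsection{Doubling the representation}\label{ssec-double}
A square root of $K$ can be replaced by a factorization.

\begin{Lem}\label{lem-double}
Let $(\pi,V)$ be a representation. Suppose that $u,v$ are odd $\End V$-valued covariants with $uv=vu=\pi(K)$. Then all the polynomials $\Tr\pi(x)^k$ are extendable, and $\sfW_\pi$ has an extension.
\end{Lem}

\begin{proof}
By \eqref{curv} for $V\oplus V$, the superform
\[
\Theta=\begin{pmatrix}\pi(\sfa)&t\,v(\sfB)\\ u(\sfB)&\pi(\sfa)\end{pmatrix}
\]
is flat. At $t=0$ it is block triangular. So $\frac12\Tr(\log\Hol\Theta)^k$ extends $\Tr\pi(\sfX)^k$, and $\frac12\Tr\Hol\Theta$ extends $\sfW_\pi$.
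\end{proof}

For instance, if \eqref{poly} holds, write $\mu(b)=b\,\nu(b)$ and take $u=\rho(B)$, $v=\nu(\rho(B))$. Together with Theorem~\ref{thm-matrix}, this removes the condition $p'=\lambda^2$ from all the existence statements of \cite[Section 8]{CR}. The next factorization needs no hypothesis at all.

\begin{Prop}\label{prop-ad}
For every $\g$ and every $P$, the adjoint representation satisfies the hypothesis of Lemma~\ref{lem-double}. So does each of its direct summands.
\end{Prop}

\begin{proof}
Choose a basis $e_q$ of $\g$, and let $\partial_q$ be the left derivative in the $q$-th coordinate of $B$. Let $u$ and $v$ be the matrices with columns
\[
ue_q=[B,e_q],\qquad ve_q=-\partial_qK .
\]
Both are odd covariants. Applying $\partial_q$ to $[B,K]=0$ gives $[e_q,K]=[B,\partial_qK]$, that is, $uv=\ad_K$. The equivariance of $K$ gives
\[
[e_q,K]=-\sum_ru_{rq}\,\partial_rK=\sum_r(\partial_rK)\,u_{rq},
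\]
that is, $vu=\ad_K$. If the adjoint representation is a direct sum, then $u$ and $\ad_K$ are block diagonal. So the diagonal blocks of $u$ and $v$ satisfy the same equations.
\end{proof}

\subsection{The existence theorem}
We use two known facts of invariant theory.
\begin{enumerate}
\item[(I1)] For $\mathfrak{sl}(N)$, $\so(2n+1)$ and $\mathfrak{sp}(2n)$, the traces $\Tr x^k$ in the defining representation generate the invariant polynomials. The traces $\Tr B^{2k+1}$ generate the invariant polynomials in the odd variable $B$; for $\so$ and $\mathfrak{sp}$ only odd $k$ occur. See \cite{GHV}.
\item[(I2)] For $G_2$, $F_4$, $E_7$ and $E_8$, the traces $\Tr(\ad_x)^k$ generate the invariant polynomials. Equivalently, the index of the adjoint representation is nonzero in every fundamental degree. These indices are tabulated in \cite[Appendix A]{RSV}; for $E_8$ see also \cite{Me}.
\end{enumerate}

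\begin{Thm}\label{thm-odd}
Let $m$ be odd and $\g$ semisimple. Let $P$ be any interaction whose cubic part is nonzero on each simple factor of type $D_n$ $(n\ge4)$ or $E_6$. Then $\sfW_\rho$ has an extension for every representation $\rho$.
\end{Thm}

\begin{proof}
The character of $\rho$ is a power series in basic invariants of the simple factors $\g_i$. By Lemma~\ref{lem-ring}, it suffices to find extendable homogeneous generators for each $\g_i$. For the types $D_n$ and $E_6$ we apply Proposition~\ref{prop-cosm}. For $G_2$, $F_4$, $E_7$ and $E_8$ we apply Proposition~\ref{prop-ad} and (I2).

In the remaining cases we work in the defining representation of $\g_i$. For the generators in (I1), the matrix $B_i^{2k}$ takes values in $\g_i$: it is traceless, and for $\so$ and $\mathfrak{sp}$ it is an odd power of $B_i^2=\frac12[B_i,B_i]$. So the gradient of $\Tr B_i^{2k+1}$ is a multiple of $B_i^{2k}$. Now $P$ is a polynomial in these traces and in invariants of the other factors. Hence
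\[
K_i=\sum_{k\ge1}\phi_k(B)\,B_i^{2k}
\]
with even invariant coefficients $\phi_k$. Lemma~\ref{lem-double} applies with $u=B_i$ and $v=\sum_k\phi_kB_i^{2k-1}$, and (I1) completes the proof.
\end{proof}

\begin{Rem}\label{rem-background}
An extension obtained from $\Tr\Hol(\Theta)$ alone makes sense around any flat connection $A_0$ on the trivial bundle: one replaces $\sfa$ by $A_0+\sfa$. This covers Theorem~\ref{thm-matrix}, the loop $\sfW_\pi$ of Lemma~\ref{lem-double} (in particular the adjoint one), and Theorem~\ref{thm-odd} when every factor carries a cosmological term. In the other cases we use Assumption~\ref{ass} to take logarithms.
\end{Rem}

\section{An obstruction for the even orthogonal algebras}\label{sec-pf}

Let $m$ be odd, and let $\g=\so(2n)$ be the algebra of antisymmetric matrices with the trace form. The transpose of $B^k$ is $(-1)^{k(k+1)/2}B^k$. A nonzero single-trace interaction has the form
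\begin{equation}\label{Pso}
P=\sum_{j\ge j_0}\frac{\mu_j}{4j+3}\Tr B^{4j+3},\qquad K=\sum_{j\ge j_0}\mu_jB^{4j+2},\qquad\mu_{j_0}\ne0 .
\end{equation}
We set $\mu_j=0$ for $j<j_0$, and we write $\rho^\sigma$ for the twist of $\rho$ by a reflection in $O(2n)$.

\begin{Thm}\label{thm-pf}
For each $j_0$ there is an $n_0$ with the following property. If $n\ge n_0$, $P$ is as in \eqref{Pso} and $\rho$ is irreducible, then $\sfW_\rho$ has an extension if and only if $\rho\cong\rho^\sigma$ or $j_0$ is even. For $j_0=1$ one can take $n_0=18$.
\end{Thm}

The number $j_0$ is even exactly when $\sum_j\mu_jz^j$ is the square of a power series. So the square condition of \cite{CR}, which is unnecessary for associative representations, becomes necessary for the half-spin representations.

\subsection{Reduction to the Pfaffian}
Let $\cC$ be the space of polynomials in $x,B,\psi$ that are homogeneous of degree $n$ in $(x,\psi)$ and transform under $O(2n)$ by the determinant. The \emph{weight} is the degree in $(B,\psi)$. Let $Q'=Q_0+tQ_1$, where the odd derivations $Q_0$ and $Q_1$ are given by
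\[
Q_0\psi=[x,B],\qquad Q_1x=\vt K
\]
and vanish on the other variables. By \eqref{KB}, $Q'^2$ is the infinitesimal conjugation by $-tK$, so it vanishes on $\cC$. Note that $Q_0$ preserves the weight and $Q_1$ raises it.

\begin{Lem}\label{lem-red}
Suppose that $\rho$ is irreducible, $\rho\not\cong\rho^\sigma$, and $\sfW_\rho$ has an extension. Then there is a $G\in\cC[[t]]$ with $Q'G=0$ and $G|_{t=0}=\Pf(x)$.
\end{Lem}

\begin{proof}
Take $F$ from Lemma~\ref{lem-nec}. We first eliminate $c$. For a homogeneous invariant polynomial $f$ of positive degree, the Chern--Simons element $T_f$ of the connection $c$, whose curvature is $-tK$, satisfies $QT_f=f(-tK)$. Write $K=[B,u]$ with $u=\frac12\sum_j\mu_jB^{4j+1}$. By equivariance and \eqref{KB}, $[\nabla f(K),B]=0$. Hence
\[
(\deg f)\,f(K)=\langle\nabla f(K),[B,u]\rangle=\langle[\nabla f(K),B],u\rangle=0 .
\]
So the product $T$ of the $T_f$ over a set of basic invariants is $Q$-closed. By the transgression theorem \cite{GHV}, $T|_{t=0}$ is a nonzero element of top degree in $c$.

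Let $G'$ be the coefficient of this element in $TF$. Then $G'|_{t=0}=\Tr e^{\rho(x)}$. The part of $Q(TF)=0$ of top degree in $c$ says that $Q'G'$ lies in the image of the action of $\g$. Now take the part of degree $n$ in $(x,\psi)$ and project it to $\cC$ by averaging over $O(2n)$. This kills the image of $\g$ and commutes with $Q'$. We obtain a $Q'$-closed $G\in\cC[[t]]$.

Its value at $t=0$ is half the part of degree $n$ of $\Tr e^{\rho(x)}-\Tr e^{\rho^\sigma(x)}$. Let $(l_1,\dots,l_n)$ be the highest weight plus the half-sum of the positive roots. Since $\rho\not\cong\rho^\sigma$, the $l_i^2$ are distinct and nonzero. By Weyl's formula, the difference of the two characters is $\det(2\sinh l_ix_j)$ divided by the Weyl denominator. The lowest term of this determinant is a nonzero multiple of
\[
\prod_il_ix_i\ \prod_{i<j}(l_i^2-l_j^2)(x_i^2-x_j^2),
\]
and that of the denominator is $\prod_{i<j}(x_i^2-x_j^2)$. So $G|_{t=0}$ is a nonzero multiple of $\Pf(x)$, and we rescale.
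\end{proof}

\subsection{A small model}
Let $\cA$ be the free supercommutative algebra on even variables $\lambda_j$ of weight $4j+1$ and odd variables $\eta_j$ of weight $4j+2$, $j\ge0$. Define a differential on $\cA[t]$ by
\[
\partial\lambda_j=0,\qquad\partial\eta_j=t\mu_j-\sum_{a+b=j}\lambda_a\lambda_b .
\]
It does not raise the weight. Put
\[
\Lambda=\sum_j\bigl(\lambda_jB^{4j+1}+\eta_jB^{4j+2}\bigr),\qquad\Phi=\Pf(x+\vt\Lambda)\in\cA\otimes\cC .
\]

\begin{Lem}\label{lem-Phi}
$(Q'+\partial)\Phi=0$.
\end{Lem}

\begin{proof}
The terms of $\Lambda^2$ that contain some $\eta_j$ cancel, so $\partial\Lambda=tK-\Lambda^2$. This gives $\partial\vt\Lambda=-t\,\vt K+[\vt\Lambda,\Lambda]$. We also have $Q'x=t\,\vt K$ and $Q'\vt\Lambda=[x,\Lambda]$. Therefore
\[
(Q'+\partial)(x+\vt\Lambda)=[x+\vt\Lambda,\Lambda].
\]
As $\Lambda$ is antisymmetric, the claim follows from the invariance of the Pfaffian.
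\end{proof}

Let $\cI\subset\cC$ be spanned by the products of a semi-invariant with the trace of a nonempty word in $x,B,\psi$. It is stable under $Q_0$ and $Q_1$; put $\bar\cC=\cC/\cI$. By Lemma~\ref{lem-Phi}, the map $\tau\mapsto\tau(\Phi)$ is, up to the usual sign, a chain map from the graded dual of $\cA$ to $\bar\cC$. It preserves the weight, which we indicate by a subscript. The following is proved in Appendix~\ref{app-pf}.

\begin{Prop}\label{prop-model}
If $n\ge\lfloor(3\omega+1)/2\rfloor$, then at $t=0$ the map $\cA_w^*\to\bar\cC_w$ is a quasi-isomorphism for every $w\le\omega$.
\end{Prop}

\subsection{Proof of Theorem~\ref{thm-pf}}
If $\rho\cong\rho^\sigma$, the character of $\rho$ is $O(2n)$-invariant, hence a power series in the $\Tr x^{2k}$. These are extendable by Lemma~\ref{lem-double} with $u=B$ and $v=\sum_j\mu_jB^{4j+1}$. If $j_0$ is even, write $\sum_j\mu_jz^j=\lambda(z)^2$ with $\lambda\in\bbC[[z]]$. Then $B\lambda(B^4)$ is an odd $\g$-valued covariant with square $K$, and we conclude as in Proposition~\ref{prop-cosm}.

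Now let $j_0$ be odd. The square of a power series vanishes to even order. So every common zero of the polynomials $\partial\eta_0,\dots,\partial\eta_{j_0}\in\bbC[t,\lambda_0,\dots,\lambda_{j_0}]$ has $t=0$. By the Nullstellensatz,
\begin{equation}\label{tr}
t^r=\partial\xi
\end{equation}
for some $r$ and some $\xi\in\cA[t]$. Let $\omega$ be the largest weight occurring in $\xi$. After rescaling $t$ we may assume $\mu_{j_0}=1$, so $\omega$ depends only on $j_0$. Put $n_0=\lfloor(3\omega+1)/2\rfloor$. For $j_0=1$ we have
\[
t^2=\partial\bigl((t+2\lambda_0\lambda_1)\eta_1-4\lambda_1^2\eta_0\bigr),
\]
which gives $\omega=12$ and $n_0=18$.

Let $n\ge n_0$, and suppose that $G$ as in Lemma~\ref{lem-red} exists. Consider the map
\[
\cA_{\le\omega}^*[[t]]\longrightarrow(\bar\cC/\bar\cC_{>\omega})[[t]]
\]
of complexes of finite free $\bbC[[t]]$-modules. It is a quasi-isomorphism modulo $t$ by Proposition~\ref{prop-model}, hence a quasi-isomorphism. So $G$ is cohomologous to $\tau(\Phi)$ for some $\tau$ with $\tau\partial=0$. Coboundaries have no component of weight zero. Comparing these components gives $\tau(1)=1+O(t)$. But \eqref{tr} gives $t^r\tau(1)=0$, a contradiction.\qed

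\section{The even-dimensional case}\label{sec-even}

When $m$ is even, $B$ is an even variable, and the restriction to a Cartan subalgebra decides the problem.

\begin{Thm}\label{thm-even}
Let $m$ be even, $\g$ simple, $P\ne0$, and $(\rho,V)$ a nontrivial irreducible representation. Then $\sfW_\rho$ has no extension. The functional $\sfW_\rho[B]$ has an extension if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $P$ is quadratic;
\item[(b)] $\g=\mathfrak{sl}(2)$;
\item[(c)] $\rho(\g)$ is $\so(V)$ or $\mathfrak{sp}(V)$, and $P=\Tr p(\rho(B))$ for some polynomial $p$.
\end{enumerate}
\end{Thm}

\begin{proof}
\emph{Sufficiency.} In case (a), $K$ is a multiple of $B$. In case (c) we may take $p$ even. Then $p'(\rho(B))\in\rho(\g)$, and $\rho(K)$ is a multiple of it. In both cases Theorem~\ref{thm-matrix} applies.

In case (b), $P$ is a polynomial in $\Tr B^2$, and $B^2$ is a scalar matrix. So the defining representation satisfies \eqref{poly}. The character of $\rho$ on $SL(2)$ is $\Tr\phi(g)$ for some polynomial $\phi$. We repeat the proof of Theorem~\ref{thm-matrix} in the defining representation, with $\lambda(B)=B$ and $\mathsf T=\Tr\phi(\Hol\Theta)$. The resulting closed functional reduces to $\sfW_\rho[B]$ at $t=0$.

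\emph{Necessity.} Restrict the series $F$ of Lemma~\ref{lem-nec} to $c,x,B,\psi$ in a Cartan subalgebra $\h$, which we identify with its dual. Since $K(\h)\subset\h$, the derivation $Q$ restricts as well, and all brackets in \eqref{Q} vanish. As $F_0=F|_{t=0}$ does not depend on $c$, the coefficient of $t$ in $QF=0$ says that the derivation $x\mapsto\vt K$ kills $F_0$.

Let $m_\nu>0$ be the multiplicities of the weights $\nu$ of $\rho$. We have $\nu(K)=\partial_\nu P$, the derivative of $P|_\h$ along $\nu$. For $\sfW_\rho$ and $\sfW_\rho[B]$ the condition reads, respectively,
\begin{equation}\label{cartan}
\sum_\nu m_\nu e^{\nu(x)}\,\vt(\partial_\nu P)=0,\qquad
\sum_\nu m_\nu e^{\nu(x)}\,\nu(\psi)\,\vt(\partial_\nu P)=0 .
\end{equation}
The exponentials are linearly independent, so each summand vanishes. The weights span $\h$. Hence the first equation forces $P|_\h$ to have degree at most one, so $P=0$. This proves the first assertion.

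The second equation says that, for each weight $\nu\ne0$,
\begin{equation}\label{qnu}
\partial_\nu P=q_\nu(\nu(B))
\end{equation}
with $q_\nu$ a polynomial in one variable. Symmetry of second derivatives gives
\[
\langle\nu,\nu'\rangle\,q_\nu'(\nu(B))=\langle\nu,\nu'\rangle\,q_{\nu'}'(\nu'(B)).
\]
Suppose that two weights $\nu,\nu'$ are neither proportional nor orthogonal. Then $q_\nu'$ is a constant, and $\nu$ is an eigenvector of the Hessian of $P|_\h$, with this eigenvalue, at every point. The same holds for the Weyl conjugates of $\nu$, which span $\h$. So $P$ is quadratic.

It remains to consider rank $r\ge2$, with any two weights proportional or orthogonal. The Weyl orbit of the highest weight spans $\h$, has sum zero, and consists of vectors of equal length. So it is $\{\pm\epsilon_1,\dots,\pm\epsilon_r\}$ for an orthogonal basis $\epsilon_i$. Root reflections permute this set, so each root is proportional to some $\epsilon_i$ or $\epsilon_i\pm\epsilon_j$. In the second case the root equals $\pm(\epsilon_i\pm\epsilon_j)$. Otherwise the string of weights from $\epsilon_i$ to $\mp\epsilon_j$ would contain a weight neither proportional nor orthogonal to $\epsilon_i$.

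By irreducibility of the root system, after changing signs of the $\epsilon_i$, all the $\epsilon_i-\epsilon_j$ are roots. They span only a hyperplane, so there is a further root, $\epsilon_i+\epsilon_j$ or a multiple of $\epsilon_i$. Thus the root system is $B_r$, $C_r$ or $D_r$ in its standard form, and $\rho$ is the defining representation. By \eqref{qnu} and Weyl invariance, $P|_\h=2\sum_ip(\epsilon_i(B))$ for an even polynomial $p$ with $p(0)=0$. This is case (c).
\end{proof}

\begin{Rem}
Equations \eqref{cartan} also hold for the defining representation of $\mathfrak{gl}(N)$. There \eqref{qnu} says that $P=\Tr p(B)$. So for $m$ even and $\lambda(B)=B$, Theorem~\ref{thm-matrix} covers all the interactions for which its conclusion is true in this representation.
\end{Rem}

\appendix

\section{Parallel transport}\label{app-hol}

Write the pullback of $\Theta$ under the evaluation map $[0,1]\times\mathrm LM\to M$ as $\dd s\,\theta_s+\Theta_s$, where $\theta_s$ is even and $\Theta_s$ contains no $\dd s$. Put
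\[
U_s=\sum_{k\ge0}\ \int_{0\le s_1\le\dots\le s_k\le s}\theta_{s_1}\cdots\theta_{s_k}\ \dd s_1\cdots\dd s_k,\qquad\Hol(\Theta)=U_1,
\]
so that $\dot U_s=U_s\theta_s$ and $U_0=1$.

\begin{proof}[Proof of Lemma~\ref{lem-hol}]
The $\dd s$-component of the flatness equation is $\cD\theta_s=\dot\Theta_s+[\theta_s,\Theta_s]$. It follows that $Z_s=\cD U_s-U_s\Theta_s+\Theta_0U_s$ satisfies $\dot Z_s=Z_s\theta_s$ and $Z_0=0$. So $Z_1=0$. Since $\Theta_1=\Theta_0$, we get $\cD\phi(U_1)=[\phi(U_1),\Theta_0]$, whose trace vanishes.
\end{proof}

The same computation applies if a differential of the coefficient algebra is added to $\cD$ and the trace is taken modulo graded commutators.

\section{Semi-invariants of the orthogonal group}\label{app-pf}

We prove Proposition~\ref{prop-model}, assuming $n\ge\lfloor(3\omega+1)/2\rfloor$ throughout.

\subsection{Words and brackets}
Consider the free associative superalgebra on the letters $x,B,\psi$. Transposition of matrices corresponds to the graded anti-involution $\iota$ that changes the sign of each letter. It commutes with $Q_0$ and $\vt$. The \emph{excess} of a word is its degree in $(x,\psi)$ minus one. A word is \emph{normal} if it is nonempty and neither begins nor ends with $x$.

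Let $L$ be the span of the normal words. We make it a complex by applying $Q_0$ and discarding the words that are not normal. Let $L^-$ be the subcomplex on which $\iota=-1$.

\begin{Lem}\label{lem-L}
The elements $B^j$ and $\vt B^j$, for $j\ge1$ and $j\equiv1,2\pmod4$, form a basis of $H(L^-)$.
\end{Lem}

\begin{proof}
A normal word of weight $j$ is $z_1x^{i_1}z_2\cdots x^{i_{j-1}}z_j$, with each $z_p$ equal to $B$ or $\psi$. Record the letters $x$ in the $p$-th gap by a commuting variable $x_p$, and put $x_0=x_j=0$. Then $L_j$ is the Koszul complex over $\bbC[x_1,\dots,x_{j-1}]$ of the $j$ linear forms $x_{p-1}-x_p$. These span all linear forms and satisfy one linear relation. So the cohomology is two dimensional, spanned by $B^j$ and $\vt B^j$. On both, $\iota$ acts by $(-1)^{j(j+1)/2}$.
\end{proof}

For a word $w$, evaluated on the generic matrices, put $\widehat w=\frac12\sum_{p,q}w_{pq}\,e_p\wedge e_q$. Let the \emph{bracket} $\{w_1,\dots,w_k\}$ be the coefficient of $e_1\wedge\dots\wedge e_{2n}$ in $\exp(\widehat x)\,\widehat w_1\cdots\widehat w_k$. It is the $k$-th derivative of $\Pf$ at $x$ along the antisymmetric parts of the $w_i$. Its degree in $(x,\psi)$ is $n$ plus the total excess of its entries.

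Let $\cS$ be the part of total excess zero of the graded symmetric algebra of $L^-$. It is finite dimensional in each weight. The bracket defines a map $\cS\to\bar\cC$.

\begin{Lem}\label{lem-span}
Modulo $\cI$, a bracket in $\cC$ with an entry that is not normal is a linear combination of brackets with fewer entries. The map $\cS\to\bar\cC$ is onto.
\end{Lem}

\begin{proof}
After transposition, the entry is $Ax$ for a possibly empty word $A$. We may assume the other entries $w_i$ antisymmetric. The identity $\Pf(gXg^T)=\det g\,\Pf X$ gives $\Pf'(X)(AX+XA^T)=\Tr A\,\Pf X$; if $A$ is odd, we first multiply it by an odd parameter. Differentiating at $X=x$ along the $w_i$, with $A$ fixed, yields
\[
2\{Ax,w_1,\dots,w_k\}=\Tr A\,\{w_1,\dots,w_k\}-2\sum_i\pm\{w_1,\dots,Aw_i,\dots,w_k\}.
\]
The first term on the right lies in $\cI$ unless $A$ is empty, in which case $\Tr A=2n$. This proves the first claim.

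By the first fundamental theorem for the orthogonal group \cite{We}, $\cC$ is spanned by complete contractions containing one Levi-Civita tensor. These are products of a bracket with traces of words. Induction on the number of entries proves the second claim.
\end{proof}

\begin{Lem}\label{lem-indep}
The map $\cS\to\bar\cC$ is injective in weights at most $\omega$.
\end{Lem}

\begin{proof}
For a normal word $v$, let $v^*$ be the linear form on $L^-$ that reads off the coefficient of $v$. The dual of $\cS_{\le\omega}$ is spanned by the products $v_1^*\cdots v_k^*$ of total excess zero and weight at most $\omega$. It suffices to show that each such product factors through $\bar\cC$.

As $B^*$ is odd, we may assume that the one-letter word $B$ occurs at most once among the $v_i$. Every other normal word without $\psi$ has weight at least two. So at most $(\omega+1)/2$ of the $v_i$ contain no $\psi$. Since the total excess is zero, the number of letters $x$ is $k$ minus the number of letters $\psi$, hence at most $(\omega+1)/2$. The total number $\ell$ of letters therefore satisfies $\ell\le\lfloor(3\omega+1)/2\rfloor\le n$.

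Form a graph with labelled edges as follows. Take $k$ disjoint paths whose edges spell $v_1,\dots,v_k$. Join each of the $\ell-k$ interior vertices to a new vertex by an edge labelled $x$. Finally add $n-\ell$ isolated edges labelled $x$. We call these last two kinds of edges \emph{extra}. The graph is a forest with $2n$ vertices, which we number from $1$ to $2n$.

Give each edge its own variable, with the parity of its label. Substitute for $x,B,\psi$ the antisymmetric matrices whose entries are the variables of the edges with the respective label. Let $\varphi$ be the linear form on $\cC$ that takes the coefficient of the product of all the variables.

A term contributing to $\varphi$ uses each edge exactly once. A trace would require a closed walk without repeated edges, so $\varphi$ vanishes on $\cI$. Now consider a bracket with normal entries. A contributing term consists of one walk for each entry and of single $x$-edges coming from $\exp(\widehat x)$. Every vertex occurs exactly once as an endpoint of these.

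An extra edge ends in a leaf, so it could only be the first or last edge of a walk. Normality excludes this. Hence all extra edges come from $\exp(\widehat x)$, and the only vertices left as endpoints are the $2k$ ends of the paths. The walks are therefore exactly the $k$ paths, in some order and with some orientations. This says that $\varphi$ restricts to a nonzero multiple of $v_1^*\cdots v_k^*$ on $\cS$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-model}}
Let $w\le\omega$. By Lemmata~\ref{lem-span} and~\ref{lem-indep} we may identify $\bar\cC_w$ with $\cS_w$. Filter it by the number of entries. Since $Q_0x=0$, the differential $Q_0$ acts on a bracket entry by entry. By Lemma~\ref{lem-span}, the associated graded differential is the one induced by $L^-$.

The cohomology of the associated graded complex is thus the part of weight $w$ and excess zero of the graded symmetric algebra of $H(L^-)$. The classes $B^j$ of Lemma~\ref{lem-L} have excess $-1$, and the classes $\vt B^j$ have excess $0$. So a basis of this cohomology is given by the monomials
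\[
\{\vt B^{j_1},\dots,\vt B^{j_k}\},\qquad j_i\equiv1,2\pmod4,\qquad\sum_ij_i=w,
\]
taken up to order and with no even $j_i$ repeated. Up to nonzero factors, these are the coefficients in $\Phi=\Pf(x+\vt\Lambda)$ of the monomials of weight $w$ in the $\lambda_j$ and $\eta_j$.

Filter $\cA_w^*$ by polynomial degree. At $t=0$ its differential lowers this degree, so it vanishes on the associated graded. Hence $\cA_w^*\to\bar\cC_w$ induces a quasi-isomorphism of associated graded complexes. The filtrations are finite, so the map is itself a quasi-isomorphism.\qed

\end{document}
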